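\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pj}{\mathbb P}
\newcommand{\rato}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Self-maps and the logarithmic Iitaka base]{The action of a rational self-map on the logarithmic Iitaka base, in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

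\begin{document}

\begin{abstract}
Let $f$ be a dominant separable rational self-map of a smooth projective variety, and let $W$ be an $f$-invariant space of pluricanonical forms with logarithmic poles along a simple normal crossing divisor. We prove that an iterate of $f$ acts on $W$ by a scalar. This extends the theorem of Nakayama and Zhang on the Iitaka fibration to the logarithmic setting and to positive characteristic.\\
In particular, a dominant endomorphism of a complex algebraic variety of positive logarithmic Kodaira dimension has no Zariski-dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\rato X$ be a dominant separable rational self-map of a smooth projective variety over an algebraically closed field $k$. Pull-back by $f$ is a linear automorphism of $H^0(X,mK_X)$. If this space is non-zero and $B$ is the image of the $m$-canonical map $\Phi_m$, we get an automorphism $f_B$ and a commutative diagram
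$$
\begin{tikzcd}
X \arrow[dashrightarrow]{r}{f} \arrow[dashrightarrow,swap]{d}{\Phi_m} & X \arrow[dashrightarrow]{d}{\Phi_m} \\
B \arrow{r}{f_B}& B.
\end{tikzcd}
$$
Over $\C$ the order of $f_B$ is finite. For birational maps this is due to Nakamura, Ueno and Deligne \cite[Theorem 14.10]{Ueno}. The general case is a theorem of Nakayama and Zhang \cite[Theorem A]{NZ}, proved with variations of Hodge structure. It is the first step in the classification of self-maps, because it reduces the case $\kappa(X)>0$ to families of maps on fibres of Kodaira dimension zero.

The same question arises for open varieties and pairs, where $K_X$ is replaced by a log canonical divisor, and in positive characteristic. For complex open varieties the answer was known in the case of log general type \cite[Theorems 11.6 and 11.12]{Iitaka}, and for finite endomorphisms of degree at least two of smooth affine surfaces \cite{JSXZ}. The theory of log pluricanonical representations concerns birational maps only: see \cite{FG,HX}, and \cite{Qin} for surfaces in positive characteristic. To our knowledge both extensions of the theorem of Nakayama and Zhang were open in higher dimension. We prove them here.

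A \emph{log smooth pair} $(X,D)$ is a smooth projective variety $X$ of dimension $n\geq 1$ with a reduced simple normal crossing divisor $D$, possibly empty. We regard the sections of $m(K_X+D)$, $m\geq 1$, as rational $m$-canonical forms.

\begin{THM}\label{main}
Let $(X,D)$ be a log smooth pair over an algebraically closed field $k$ of any characteristic, let $W\subset H^0(X,m(K_X+D))$ be a non-zero linear subspace and let $f\colon X\rato X$ be a dominant rational map. Assume that
\begin{enumerate}
\item $f$ is separable;
\item $f^*W\subset W$.
\end{enumerate}
Then some iterate of $f$ acts on $W$ by a scalar $c\in k^*$. In characteristic zero $c$ is an algebraic integer; in positive characteristic one can take $c=1$.
\end{THM}

\begin{rem}
The map $f$ need not preserve $D$, and the proof uses neither the minimal model program nor abundance. To apply the theorem to a singular or open variety one needs a log smooth model. Such models exist in characteristic zero, and in dimension at most three \cite{CP}. In the remaining cases their existence is a hypothesis which we do not know how to remove.
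\end{rem}

There is also a statement for many maps at once. Let $F=k(X)$ and fix an algebraic closure $\overline F$. For a dominant self-map $f$, the embedding $f^*\colon F\to F$ extends to an element of $\Aut(\overline F/k)$. A general element of this group defines only a self-correspondence of $X$. In characteristic zero the group acts on the differential forms of $\overline F/k$, which include those of $F/k$.

\begin{THM}\label{groups}
Let $(X,D)$ and $W$ be as in Theorem \ref{main}.
\begin{enumerate}
\item In characteristic zero, the stabilizer of $W$ in $\Aut(\overline F/k)$ has finite image in $\PGL(W)$. In particular, so does the semigroup of all dominant rational self-maps preserving $W$.
\item In positive characteristic, a finitely generated semigroup of dominant separable rational self-maps preserving $W$ has finite image in $\GL(W)$.
\end{enumerate}
\end{THM}

\begin{proof}
We use two classical facts \cite[Chapters 4 and 9]{Weh}: a finitely generated torsion linear group is finite, and a torsion linear group in characteristic zero is virtually abelian. In (2) the image consists of elements of finite order by Theorem \ref{main}. It is therefore a group, and the first fact applies.

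In (1) the image $G$ is a torsion group by Proposition \ref{torsion} below. So the identity component $H$ of its Zariski closure is commutative. The subgroup $G_1=G\cap H$ has finite index in $G$; let $\widetilde G_1$ be its preimage in $\GL(W)$. Each element of $\widetilde G_1$ has a scalar power, hence is semi-simple. The preimage of $H$ is connected and solvable, so by the Lie--Kolchin theorem the commutators of $\widetilde G_1$ are unipotent, hence trivial. Thus $\widetilde G_1$ is diagonal in some basis $\omega_0,\ldots,\omega_N$ of $W$. By Lemma \ref{key}(2), applied to $\omega_0$ and $t=\omega_i/\omega_0$, the ratio of the eigenvalues on $\omega_i$ and $\omega_0$ takes finitely many values. Hence $G_1$ is finite.
\end{proof}

We do not know whether finite generation is needed in (2). When the Kodaira dimension is non-negative, the same arguments apply to every linear factor of $f$.

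\begin{THM}\label{factor}
Let $X$ be a smooth projective variety over $k$ with $\kappa(X)\geq 0$, and let $f$ be a dominant separable rational self-map of $X$. Let $\pi\colon X\rato \Pj^N$ be a rational map whose image lies in no hyperplane. If $g\in\PGL_{N+1}(k)$ satisfies $\pi\circ f=g\circ\pi$, then $g$ has finite order.
\end{THM}

Over $\C$, Lo Bianco \cite{LB} proved this for birational maps, and the case $N=1$ is essentially a step in \cite[\S 2]{NZ}. The point of Theorem \ref{factor} is that it holds in positive characteristic.

For singular pairs Theorem \ref{main} takes the following form.

\begin{COR}\label{lc}
Let $(Y,\Delta)$ be a projective log canonical pair admitting a log resolution. Let $f\colon Y\to Y$ be a finite surjective separable morphism with ramification divisor $R_f$. If $f^*\Delta\leq \Delta+R_f$, then for every $m\geq 1$ some iterate of $f$ acts by a scalar on $H^0(Y,\lfloor m(K_Y+\Delta)\rfloor)$.
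\end{COR}

\begin{proof}
The non-zero elements of this space $W$ are the forms $\omega$ with $\dv\omega+m\Delta\geq 0$. It is invariant because
$$\dv(f^*\omega)+m\Delta=f^*(\dv\omega+m\Delta)+m(R_f+\Delta-f^*\Delta).$$
Let $\rho\colon X\to Y$ be a log resolution and write $K_X+\Delta_X=\rho^*(K_Y+\Delta)$. Then $\Delta_X\leq D$ for a reduced simple normal crossing divisor $D$. Pulling back $\dv\omega+m\Delta$ shows that $W\subset H^0(X,m(K_X+D))$, so Theorem \ref{main} applies.
\end{proof}

\subsection{The case of open varieties}

Let $U$ be an algebraic variety. Suppose that there are a log smooth pair $(X,D)$ and a proper birational morphism $X\setminus D\to U$, as is always the case in characteristic zero. The logarithmic Kodaira dimension of $U$ is $\bar\kappa(U)=\kappa(X,K_X+D)$. When it is non-negative, the ratios of sections of $m(K_X+D)$, for all $m$, generate a subfield $F_B\subset k(U)$ of transcendence degree $\bar\kappa(U)$. This is the function field of the base of the logarithmic Iitaka fibration.

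\begin{COR}\label{open}
Let $U$ be as above with $\bar\kappa(U)\geq 0$, and let $f\colon U\to U$ be a dominant separable morphism. Then $f$ acts with finite order on $F_B$. In particular the field of $f$-invariant rational functions has transcendence degree at least $\bar\kappa(U)$, and if $\bar\kappa(U)>0$ no orbit of $f$ is Zariski-dense.
\end{COR}

\begin{proof}
Let $\omega\in H^0(X,m(K_X+D))$ and let $E\subset X$ be a prime divisor. By Lemma \ref{poles}, $f^*\omega$ has a pole of order at most $m$ along $E$. If $E\not\subset D$, the valuation $\ord_E\circ f^*$ has a centre on $U$, hence on $X\setminus D$ by properness, and the same lemma shows that there is no pole. So $f^*$ preserves $H^0(X,m(K_X+D))$. The field $F_B$ is finitely generated, so it is generated by the ratios in a single degree $m$, and Theorem \ref{main} gives the first assertion. The field $F_B$ is then finite over its subfield of invariants.

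Let $\varphi$ be a non-constant invariant function and let $\Gamma\subset U\times\Pj^1$ be the closure of its graph. Then $\Gamma$ surjects onto $U$ and is stable under $f\times\id$. Its fibres over $\Pj^1$ are proper closed $f$-stable subsets which cover $U$.
\end{proof}

Thus the Zariski dense orbit conjecture and the Kawaguchi--Silverman conjecture for endomorphisms of open varieties, as stated in \cite{JSXZ}, only have content when $\bar\kappa\leq 0$. Abboud and Xie \cite{AX} study the map induced on the generic fibre of the logarithmic Iitaka map as a twisted map, that is, one acting on the field of scalars. For an ordinary endomorphism, Corollary \ref{open} shows that the twist disappears after iteration.

\section{Examples}

\begin{ex}
Let $C$ be a smooth projective curve of genus at least two, let $U=C\times\mathbb G_m$ and let $f(x,z)=(x,z^a)$, where the integer $a\geq 2$ is invertible in $k$. Then $f$ multiplies all logarithmic $m$-canonical forms by $a^m$. So in characteristic zero the scalar $c$ need not be a root of unity, and $\PGL(W)$ cannot be replaced by $\GL(W)$ in Theorem \ref{groups}(1).
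\end{ex}

\begin{ex}
On $\Pj^1$ take $f(z)=\lambda z$, where $\lambda\in k^*$ is not a root of unity. The forms $(dz/z)^{m}$ and $z(dz/z)^{m}$ span an invariant plane on which no iterate is scalar. The second form has a pole of order $m+1$ at infinity, so the bound on poles in Theorem \ref{main} is sharp. The same map shows that Theorem \ref{factor} fails for $\mathbb G_m$, whose logarithmic Kodaira dimension is zero.
\end{ex}

\begin{ex}
A curve of genus at least two is its own Iitaka base. If it is defined over $\F_q$, the $q$-Frobenius is an endomorphism of infinite order. So separability is needed in Corollary \ref{open}.
\end{ex}

\begin{ex}\label{AS}
In characteristic $p$, let $X$ be the smooth projective model of $y^p-y=x^a$, with $a$ large and prime to $p$. At the unique point at infinity, $x$ has a pole of order $p$ and $dx$ has a zero of order $(p-1)(a-1)-2$. Hence $W=\langle dx,x\,dx\rangle$ consists of regular forms. For every $\lambda\in k^*$, the substitution $x\mapsto\lambda x$ extends to the separable closure of $k(x)$ and preserves $W$. So the statement about correspondences in Theorem \ref{groups}(1) is false in positive characteristic. Accordingly, the two characteristics are treated by different arguments.
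\end{ex}

\section{Elements on logarithmic forms and local fields}

\subsection{Logarithmic poles}

We recall two standard facts.

\begin{lemma}\label{poles}
Let $(X,D)$ be a log smooth pair and let $\omega\in H^0(X,m(K_X+D))$. Let $E$ be a prime divisor on a normal variety whose function field is a finite separable extension of $k(X)$. Then the pull-back of $\omega$ satisfies $\ord_E\omega\geq -m$. If the centre of $E$ on $X$ is not contained in $D$, then $\ord_E\omega\geq 0$.
\end{lemma}

\begin{proof}
Near the generic point of the centre, choose \'etale coordinates $z_1,\ldots,z_n$ adapted to $D$. Then $\omega=g\cdot(\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n})^{m}$ with $g$ regular. Write $z_i=u_iy^{a_i}$, where $y$ is a local equation of $E$ and $u_i$ is a unit. Since $dz_i/z_i=a_i\,dy/y+du_i/u_i$, the exterior product has at most a simple pole. The last assertion holds because regular forms pull back to regular forms.
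\end{proof}

\begin{thm}[Deligne {\cite[Corollaire 3.2.13]{Del}}]\label{deligne}
Let $(Y,E)$ be a log smooth pair of dimension $n$ in characteristic zero. Then the map
$H^0(Y,K_Y+E)\to H^n_{\mathrm{dR}}(Y\setminus E)$
is injective.
\end{thm}

\subsection{Measures}\label{measures}

We refer to \cite{Igusa} for this subsection. Let $K$ be a non-archimedean local field. We normalize the Haar measure so that the unit ball has measure one, and the absolute value so that multiplication by $a$ scales the measure by $|a|_K$. A closed ball of radius $r$ then has measure at most $r$. If $K/K_0$ is a finite extension and $a\in K_0$, we have
\begin{equation}\label{extension}
|a|_K=|a|_{K_0}^{[K:K_0]}.
\end{equation}

Let $X$ be a smooth, geometrically irreducible projective variety over $K$ with $X(K)\neq\emptyset$. Then $X(K)$ is a compact $K$-analytic manifold. Fix a measure $\vol$ on it with continuous positive density in every chart. Proper subvarieties have measure zero. A non-zero rational form $\omega=g\,(dz_1\wedge\cdots\wedge dz_n)^m$ defines a non-zero measure $\mu_\omega$, with local density $|g|_K^{1/m}$.

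Let $f$ be a dominant separable self-map of degree $d$. On a dense Zariski-open set, $f$ is \'etale and at most $d$-to-one. The change of variables formula therefore gives, for every measurable $\psi\geq 0$,
\begin{equation}\label{change}
\int_{X(K)}(\psi\circ f)\,d\mu_{f^*\omega}\ \leq\ d\int_{X(K)}\psi\,d\mu_\omega .
\end{equation}
This is only an inequality, because the preimages of a $K$-point need not be $K$-points.

\subsection{Tubes around a divisor}

For an effective divisor $Z$ on $X$, let $\delta_Z\colon X(K)\to[0,1]$ be the norm of the canonical section of $\mathcal O(Z)$ for a suitably scaled continuous metric. Locally $\delta_Z$ is comparable to $|h|_K$, where $h$ is an equation of $Z$. The next estimate is well known. What matters for us is that the exponent does not depend on $K$.

\begin{lemma}\label{tube}
Let $e\geq 1$ be an integer bounding the multiplicity of $Z$ at all geometric points. There is a constant $C$ such that
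$\vol\{\delta_Z\leq\eta\}\leq C\eta^{1/e}$ for $0<\eta\leq 1$.
In particular $\delta_Z^{-s}$ is integrable for $0<s<1/e$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near a $K$-point of $Z$, of multiplicity $e'\leq e$. Since $K$ is infinite, after a linear change of local coordinates $h(0,\ldots,0,z_n)$ has order $e'$. By Weierstrass preparation, on a small polydisc $|h|_K$ is a constant multiple of $|P|_K$, where $P$ is monic of degree $e'$ in $z_n$. Fix $z_1,\ldots,z_{n-1}$. If $|P|_K\leq\eta$, then $z_n$ is within distance $\eta^{1/e'}$ of one of the roots of $P$ in $\overline K$. By the ultrametric inequality these $z_n$ lie in at most $e'$ balls of $K$ of radius $\eta^{1/e'}$. Now integrate over the other variables.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{factor}}

The argument has four steps.
\begin{enumerate}
\item Over a local field $K$, the measure attached to a logarithmic form diverges slowly. This bounds the eigenvalues of $f^*$ by a constant independent of $K$. Enlarging $K$ improves the bound to $1$.
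\item Embedding a field of definition in all possible local fields shows that the eigenvalues are integral over $\Z$. This settles the case of positive characteristic.
\item In characteristic zero, let $t$ be the ratio of two forms of $W$ and let $\alpha$ be an $m$-th root of the denominator. The de Rham classes of the forms $t^s\alpha$, $s\in\Q$, satisfy a linear recurrence.
\item If $f$ multiplies $t$ by a constant of large order, the terms of this recurrence lie in distinct eigenspaces, so each of them vanishes. This contradicts Theorem \ref{deligne}.
\end{enumerate}

Steps (1) and (2) use a technique of Lo Bianco \cite{LB}, who combined an embedding lemma of Tits \cite{Tits} with the integration of a pluricanonical form over a local field. There the measure is finite and invariant; here it is in general neither. In steps (3) and (4), the reduction to a fibration over $\Pj^1$ also occurs in \cite{NZ}, and the application of Deligne's theorem to roots of sections is familiar from \cite{EV}. The passage from a Picard--Fuchs equation to a recurrence is the classical Mellin transform, see for instance \cite{LS}.

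Throughout, $f^*$ is injective on forms because $f$ is separable. It is therefore an automorphism of $W$.

\subsection{Eigenvalues over a local field}

\begin{prop}\label{local}
Let $K_0$ be a non-archimedean local field. Let $(X,D)$ be a log smooth pair, with $X$ and the components of $D$ defined over $K_0$. Let $f$ be a dominant separable self-map and $\omega\in H^0(X,m(K_X+D))$ a non-zero form, both defined over $K_0$, such that $f^*\omega=c\,\omega$.
\begin{enumerate}
\item We have $|c|_{K_0}\leq 1$.
\item Suppose that $D=\emptyset$ and $|c|_{K_0}=1$. If $t\in K_0(X)^*$ and $\lambda\in K_0^*$ satisfy $t\circ f=\lambda t$, then $|\lambda|_{K_0}\leq 1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $X$ in a projective space and write $f=[f_0:\cdots:f_M]$ with homogeneous polynomials $f_i$ of the same degree. Choose homogeneous polynomials $Q$ and $J$ of positive degree, non-zero on $X$, such that $Q$ vanishes on $D$ and $f$ is an \'etale morphism on $X\cap\{J\neq 0\}$. Since $f$ is dominant, the polynomial $J\cdot Q(f_0,\ldots,f_M)$ cuts out a divisor $Z$ on $X$. Let $e\geq 1$ bound its multiplicities and let $d=\deg f$. All these choices are made over $K_0$.

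Let $K/K_0$ be a finite extension with $X(K)\neq\emptyset$. Below, $C$ denotes positive constants which may depend on $K$. If $y\in X(K)$ has coordinates of maximum norm $\|y\|$, then $\delta_D(y)\geq C^{-1}|Q(y)|_K/\|y\|^{\deg Q}$. The polynomials $f_i$ and $J$ are bounded on vectors of norm one. Hence
\begin{equation}\label{distance}
\delta_D(f(x))\geq C^{-1}\delta_Z(x)\qquad\text{for }x\in (X\setminus Z)(K).
\end{equation}

For $0<\eta<1$ set $V(\eta)=\mu_\omega\{\delta_D\geq\eta\}$. This quantity does not decrease as $\eta$ decreases, and it is positive for small $\eta$. Since $\omega$ has logarithmic poles,
\begin{equation}\label{density}
\mu_\omega\leq C\,\delta_D^{-1}\vol .
\end{equation}
In a compact chart where $D=\{z_1\cdots z_r=0\}$, the condition $\delta_D\geq\eta$ forces $|z_i|_K\geq\eta/C$ for $i\leq r$. The integral of $|z|_K^{-1}$ over each sphere $\{|z|_K=\text{const}\}$ is at most one. Therefore
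\begin{equation}\label{growth}
V(\eta)\leq C\,(1+\log(1/\eta))^n .
\end{equation}

Consider the set
$$A_\eta=\{x\in X(K)\ :\ \delta_D(x)\geq\eta,\ \ \delta_Z(x)\geq\eta^{2e}\}.$$
By \eqref{density} and Lemma \ref{tube},
$$V(\eta)-\mu_\omega(A_\eta)\leq C\eta^{-1}\vol\{\delta_Z\leq\eta^{2e}\}\leq C\eta .$$
So $\mu_\omega(A_\eta)\geq V(\eta)/2$ for all small $\eta$. By \eqref{distance}, for all small $\eta$ we also have $f(A_\eta)\subset\{\delta_D\geq\eta^{2e+1}\}$. Apply \eqref{change} to the characteristic function of this last set. As $\mu_{f^*\omega}=|c|_K^{1/m}\mu_\omega$, we obtain
$$|c|_K^{1/m}\,V(\eta)\leq 2d\,V(\eta^{2e+1})$$
for all small $\eta$. Fix such an $\eta$ and iterate $j$ times. By \eqref{growth},
$$\Big(\frac{|c|_K^{1/m}}{2d}\Big)^{j}V(\eta)\leq V\big(\eta^{(2e+1)^j}\big)\leq C\big(1+(2e+1)^j\log(1/\eta)\big)^n .$$
Taking $j$-th roots and letting $j\to\infty$ gives
$$|c|_K^{1/m}\leq 2d\,(2e+1)^n .$$
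The right-hand side does not depend on $K$, and $[K:K_0]$ can be arbitrarily large. By \eqref{extension}, $|c|_{K_0}\leq 1$.

(2) Let $Z'$ be the polar divisor of $t$, let $e'\geq 1$ bound its multiplicities and set $s=1/(2e')$. For $K$ as above we have $|t|_K\leq C\delta_{Z'}^{-1}$ and $\mu_\omega\leq C\vol$. By Lemma \ref{tube} the integral of $|t|_K^s$ against $\mu_\omega$ is finite, and it is positive. Applying \eqref{change} to $\psi=|t|_K^s$ gives $|\lambda|_K^s\leq d$. We conclude again by \eqref{extension}.
\end{proof}

\subsection{The field of definition}\label{definition}

We need the following variant of \cite[Lemma 4.1]{Tits}.

\begin{lemma}\label{embedding}
Let $k_0$ be a finitely generated field and let $c\in k_0$ be an element which is not integral over $\Z$. Then $k_0$ embeds in a non-archimedean local field $K_0$ in such a way that $|c|_{K_0}>1$.
\end{lemma}

\begin{proof}
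Let $P$ be the prime field. If $c$ is transcendental over $P$, send it to a transcendental element of absolute value $>1$ of $K_1=\Q_2$ or $K_1=\F_p(\!(T)\!)$, according to the characteristic. Otherwise $P=\Q$, and we let $K_1$ be the completion of $\Q(c)$ at a finite place where $|c|>1$. In both cases $P(c)$ embeds in $K_1$. Since $K_1$ is uncountable, the embedding extends to a transcendence basis of $k_0$ over $P(c)$. Then $k_0$ embeds in a finite extension of $K_1$.
\end{proof}

In the setting of Theorem \ref{main}, let $c$ be an eigenvalue of $f^*$ on $W$ and let $\omega$ be an eigenform. The variety $X$, the components of $D$, and $f$, $\omega$, $c$ are defined over a finitely generated subfield $k_0\subset k$. The hypotheses of Proposition \ref{local} hold after base change along any embedding of $k_0$ in a non-archimedean local field. By Proposition \ref{local}(1) and Lemma \ref{embedding},
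\begin{equation}\label{integral}
\text{every eigenvalue of $f^*$ on $W$ is integral over $\Z$.}
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{factor} in characteristic $p$]
By \eqref{integral} the eigenvalues of $f^*$ lie in $\overline\F_p^{\,*}$, so a power of $f^*$ is unipotent. In characteristic $p$ a unipotent matrix has finite order. This proves Theorem \ref{main}.

For Theorem \ref{factor}, choose $m$ with $H^0(X,mK_X)\neq 0$. This space is $f^*$-stable by Lemma \ref{poles}. Let $\omega$ be an eigenform; its eigenvalue is a root of unity. Lift $g$ to an automorphism of the space of linear forms. Let $\ell,\ell'$ be eigenvectors, with eigenvalues $a,a'$. The non-zero rational function $t=(\ell'/\ell)\circ\pi$ satisfies $t\circ f=(a'/a)\,t$. Enlarge $k_0$ so that $t$ and $a'/a$ are defined over it. Proposition \ref{local}(2) and Lemma \ref{embedding} show that $a'/a$ is a root of unity. So a power of $g$ is unipotent, and $g$ has finite order.
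\end{proof}

\subsection{A recurrence between de Rham classes}

From now on $k$ has characteristic zero. Write $\Omega^j=\Omega^j_{\overline F/k}$ and
$$\mathcal H=\Omega^n/d\Omega^{n-1}.$$
The group $\Aut(\overline F/k)$ acts $k$-linearly on $\mathcal H$. We denote the class of an $n$-form $\beta$ by $[\beta]$.

\begin{lemma}\label{PF}
Let $t\in\overline F\setminus k$ and $\alpha\in\Omega^n$. There is a non-zero differential operator $L\in k[t][d/dt]$ such that $[(Lh)\,\alpha]=0$ for every $h\in\overline F$ which is algebraic over $k(t)$.
\end{lemma}

\begin{proof}
Let $F'$ be a finite extension of $F$ over which $t$ and $\alpha$ are defined. Choose a smooth $k(t)$-algebra $A$, of dimension $n-1$ and with fraction field $F'$, such that $\alpha\in\Omega^n_{A/k}$. Exterior product with $dt$ identifies $\Omega^{n-1}_{A/k(t)}$ with $\Omega^n_{A/k}$. Hence
$$\Omega^n_{A/k}\big/\big(dt\wedge d\Omega^{n-2}_{A/k}\big)\ \cong\ H^{n-1}_{\mathrm{dR}}(A/k(t)),$$
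where $\Omega^{-1}=0$. The de Rham cohomology of a smooth algebra over a field of characteristic zero is finite-dimensional \cite{Monsky}. So this space has finite dimension over $k(t)$.

Set $\alpha_0=\alpha$. Given $\alpha_j$, choose $\eta_j\in\Omega^{n-1}_{A/k}$ with $\alpha_j=dt\wedge\eta_j$ and set $\alpha_{j+1}=d\eta_j$. By finite-dimensionality there are $a_0,\ldots,a_l\in k[t]$, with $a_l\neq 0$, and $\xi\in\Omega^{n-2}_{A/k}$ such that
\begin{equation}\label{relation}
\sum_{j=0}^l a_j\alpha_j=dt\wedge d\xi .
\end{equation}
If $h$ is algebraic over $k(t)$, then $dh=h'dt$, and so $d(h\eta_j)=h'\alpha_j+h\alpha_{j+1}$. By induction $[h\alpha_j]=(-1)^j[h^{(j)}\alpha]$ for every such $h$. Moreover $h\,dt\wedge d\xi=-d(h\,dt\wedge\xi)$ is exact. Multiplying \eqref{relation} by $h$, we see that the operator
$$Lh=\sum_{j=0}^l(-1)^j(a_jh)^{(j)}$$
has the required property. It is non-zero because its leading coefficient is $\pm a_l$.
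\end{proof}

For $s\in\Q$, fix a determination of $t^s$ in $\overline F$ and put $t^{s+i}=t^st^i$ for $i\in\Z$. We have
$$t^a(d/dt)^jt^s=s(s-1)\cdots(s-j+1)\,t^{s+a-j},$$
and these polynomials in $s$ are linearly independent for distinct $j$. So there are an integer $r\geq 1$ and polynomials $b_{-r},\ldots,b_r\in k[s]$, not all zero, with $Lt^s=\sum_i b_i(s)t^{s+i}$. Lemma \ref{PF} gives the recurrence
\begin{equation}\label{recurrence}
\sum_{i=-r}^{r}b_i(s)\,[t^{s+i}\alpha]=0\qquad\text{for all }s\in\Q .
\end{equation}

\subsection{Key lemma and conclusion}

\begin{lemma}[Key lemma]\label{key}
Let $(X,D)$ be a log smooth pair, let $\omega\in H^0(X,m(K_X+D))$ be non-zero and let $t\in F\setminus k$. There is an integer $r$, depending only on $\omega$ and $t$, with the following properties. Let $\sigma\in\Aut(\overline F/k)$ satisfy $\sigma\omega\in k^*\omega$.
\begin{enumerate}
\item We have $\sigma t\neq t+1$.
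\item If $t\omega\in H^0(X,m(K_X+D))$ and $\sigma t=\lambda t$ with $\lambda\in k^*$, then $\lambda$ is a root of unity of order at most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha\in\Omega^n$ with $\alpha^{\otimes m}=\omega$. Let $L$, $r$ and the $b_i$ be attached to $t$ and $\alpha$ as above. The $m$-th power of $\sigma\alpha/\alpha$ is a constant, so $\sigma\alpha\in k^*\alpha$.

We first claim that $[\alpha]\neq 0$ and that, under the hypothesis of (2),
\begin{equation}\label{nonzero}
[t^u\alpha]\neq 0\qquad\text{for all }u\in\Q\cap[0,1/m].
\end{equation}
Let $\beta=t^u\alpha$, with $u=0$ in the first case, and suppose that $\beta=d\eta$. The forms $\beta$ and $\eta$ are defined over a finite extension $F'$ of $F$. Choose a log smooth pair $(Y,E)$ with function field $F'$ such that both are regular on $Y\setminus E$. For each component $E_0$ of $E$, Lemma \ref{poles} gives
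$$\ord_{E_0}\beta=(1-mu)\,\frac{\ord_{E_0}\omega}{m}+mu\,\frac{\ord_{E_0}(t\omega)}{m}\geq -1 .$$
So $\beta$ is a non-zero section of $K_Y+E$ which is exact on $Y\setminus E$. This contradicts Theorem \ref{deligne} and proves the claim.

(1) Suppose that $\sigma t=t+1$. The vector space $I=\{h\in k[t]:[h\alpha]=0\}$ is non-zero, since it contains $Lt^s$ for all positive integers $s$. It is stable under $\sigma$, hence under $h(t)\mapsto h(t+1)-h(t)$. This operation lowers the degree of a non-constant polynomial by exactly one. So $I$ contains a non-zero constant, which contradicts $[\alpha]\neq 0$.

(2) Suppose that the conclusion fails. Then the numbers $\lambda^i$, $-r\leq i\leq r$, are pairwise distinct. Choose $i_0$ with $b_{i_0}\neq 0$, and then $s\in\Q$ such that
$$b_{i_0}(s)\neq 0,\qquad 0<s+i_0<1/m .$$
A power of $\sigma(t^s)/t^s$ is constant, so $\sigma(t^s\alpha)=\gamma\,t^s\alpha$ for some $\gamma\in k^*$. Hence
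$$\sigma[t^{s+i}\alpha]=\gamma\lambda^i\,[t^{s+i}\alpha].$$
The terms of \eqref{recurrence} thus lie in distinct eigenspaces of $\sigma$ on $\mathcal H$, and each of them is zero. In particular $[t^{s+i_0}\alpha]=0$, which contradicts \eqref{nonzero}.
\end{proof}

\begin{prop}\label{torsion}
Let $W\subset H^0(X,m(K_X+D))$ be a non-zero subspace. Every $\sigma\in\Aut(\overline F/k)$ with $\sigma W=W$ has finite order in $\PGL(W)$.
\end{prop}

\begin{proof}
If $\sigma$ is not semi-simple on $W$, there are independent forms $\omega,\omega'\in W$ with $\sigma\omega=c\,\omega$ and $\sigma\omega'=c\,(\omega'+\omega)$. Then $t=\omega'/\omega$ satisfies $\sigma t=t+1$, which Lemma \ref{key}(1) excludes. So $\sigma$ is diagonalizable. If $\omega,\omega'$ are eigenforms with distinct eigenvalues $c,c'$, then Lemma \ref{key}(2) applied to $t=\omega'/\omega$ shows that $c'/c$ is a root of unity.
\end{proof}

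\begin{proof}[Proof of Theorems \ref{main} and \ref{factor} in characteristic zero]
Extend $f^*$ to an automorphism $\sigma$ of $\overline F$. Theorem \ref{main} follows from Proposition \ref{torsion} and \eqref{integral}.

For Theorem \ref{factor}, let $\omega\in H^0(X,mK_X)$ be a non-zero eigenform of $f^*$, and lift $g$ to the space of linear forms. A non-trivial Jordan block would give a function $t=(\ell'/\ell)\circ\pi$ with $\sigma t=t+1$, contradicting Lemma \ref{key}(1). So $g$ is diagonalizable. Let $\ell,\ell'$ be eigenvectors with distinct eigenvalues $a,a'$, and set $t=(\ell'/\ell)\circ\pi$. This function is non-constant and $\sigma t=(a'/a)t$. Choose a smooth projective birational model $X'\to X$ on which the support $D'$ of $\dv t$ has simple normal crossings. The form $\omega$ is regular on $X'$, so for large $j$ both $\omega^{\otimes j}$ and $t\,\omega^{\otimes j}$ are sections of $jm(K_{X'}+D')$. By Lemma \ref{key}(2), $a'/a$ is a root of unity. Hence $g$ has finite order.
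\end{proof}

\end{document}
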